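\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sing}{Sing}

\title{A short proof of the Wiegerinck dichotomy on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

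\begin{abstract}
Koltai, Kubasch and Sz\H{o}ke proved that the Bergman space of a holomorphic vector bundle over a nonempty open subset of a compact Riemann surface, formed with a volume form that may have zeros and poles, is finite-dimensional exactly when the complement is locally polar, and they identified the space in that case. Their proof rests on a theorem of Gallagher, Gupta and Vivas, obtained with Green's functions and H\"ormander's $L^2$ estimates.

We give a direct proof that needs neither tool. The sections are built from Cauchy transforms in one coordinate disk, and the only global input is the finiteness of cohomology. The versions for projective and affine curves follow.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The Bergman space $A^2(U)$ of an open set $U\subseteq\bC$ consists of the square-integrable holomorphic functions on $U$. Carleson \cite{Ca} showed that it is trivial exactly when $\bC\setminus U$ is polar, and Wiegerinck \cite{Wi} showed that otherwise it has infinite dimension. There is no such dichotomy in $\bC^2$ \cite{Wi}, and by a recent preprint of Yuan \cite{Yu} it fails even for pseudoconvex domains.

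In dimension one it holds in great generality. Sz\H{o}ke \cite{Sz} extended it to vector bundles on $\bP^1$. Gallagher, Gupta and Vivas added the characterization by polarity \cite{GGV1} and then treated all compact Riemann surfaces \cite{GGV2}. Koltai, Kubasch and Sz\H{o}ke allowed the volume form to have zeros and poles along a divisor. The purpose of this note is to give a short proof of their main result \cite[Theorem 1.3]{KKS}. The notation is explained in subsection \ref{ss:div}.

\begin{theorem}\label{intr:main}
{\normalfont\textbf{[Theorem \ref{thm:main}]}} Let $\rho$ be a $D$-volume form on a compact Riemann surface $M$, and let $(E,h)$ be a Hermitian holomorphic vector bundle on $M$. For every nonempty open set $U\subseteq M$,
\[
\dim A^2(U,\rho,E,h)<\infty\ \Leftrightarrow\
\begin{array}{c} M\setminus U\\ \text{is locally polar}\end{array}
\ \Leftrightarrow\ A^2(U,\rho,E,h)=H^0(M,E\otimes L_{D_U}),
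\]
where the divisor $D_U$ is given by \eqref{eq:DU} and depends only on $D$ and $U$.
\end{theorem}

\noindent The hard part is to produce infinitely many sections when $M\setminus U$ is not locally polar. In \cite{KKS} this is reduced to the case $D=0$, which is the theorem of \cite{GGV2}. The proof there starts from a Green's function of $U$ and corrects its exponential, near the critical points and near the boundary, to a bounded and uniformly strictly subharmonic function. That function and some logarithmic poles are used to twist the metric, and the H\"ormander--Demailly theorem for positively curved vector bundles is then applied. For $M=\bP^1$ there is a more elementary route \cite[\S3.2]{GGV1}, which feeds Carleson's Cauchy transform into Wiegerinck's inductive construction, but it depends on the structure of $\bP^1$.

Our argument runs as follows. A small piece of $M\setminus U$ carries a measure $\mu$ of finite energy. For each polynomial $p$, the Cauchy transform of $\bar p\mu$ is square-integrable on a coordinate disk. The obstruction to realizing it as the singular part of a global section lies in a finite-dimensional cohomology group, so it vanishes on an infinite-dimensional space of polynomials. One contour integral, whose value is $\int|p|^2d\mu$, shows that the resulting sections are independent. The genus, the rank and the divisor require no separate treatment.

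Apart from Weyl's lemma, the Mayer--Vietoris sequence and basic properties of subharmonic functions, the proof quotes two textbook results: the description of polar sets by energy (Theorem \ref{thm:energy}) and the finiteness theorem (Theorem \ref{thm:finite}). No result about Bergman spaces is assumed. In particular, we prove the planar statements that we need, including the removability of polar sets.

The ingredients are classical. The $L^2$ bound for Cauchy transforms is Carleson's \cite[\S VI]{Ca}. Removability is due to Carleson for compact polar sets and appears in Siciak \cite{Si} for closed ones; we prove it by the standard method of cutoff functions with small Dirichlet integral (cf.\ \cite{He}). Our use of $H^1$ imitates the usual construction of meromorphic functions on a compact surface \cite[\S14]{Fo}, with Cauchy transforms in place of the powers $z^{-k}$. The contribution of this note is the way these are combined.\vspace{3mm}

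\noindent For completeness we also deduce the results of \cite{KKS} on algebraic curves. As in that paper, this is done by normalization.

\begin{theorem}\label{intr:curves}
{\normalfont\textbf{[Theorem \ref{thm:curves}]}} Let $Y$ be a projective or affine algebraic curve, and let $U\subseteq Y$ be an open set meeting every irreducible component. The Bergman space of $U$ is finite-dimensional if and only if $Y\setminus U$ is locally polar. In that case it is the space of global sections of an explicit coherent sheaf on the projective closure of $Y$.
\end{theorem}

\noindent\textbf{Structure of the paper.} Section 2 contains the whole proof of Theorem \ref{intr:main}. Section 3 compares a singular curve with its normalization, and section 4 derives Theorem \ref{intr:curves}.

\section{Bergman spaces on Riemann surfaces}

\noindent Riemann surfaces are connected, $\bD$ is the unit disk, and $dA$ is Lebesgue measure in the plane. A subharmonic function is not identically $-\infty$ on any component of its domain. It is therefore locally integrable, and finite almost everywhere.

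\subsection{Two lemmas in the plane}

\begin{definition}
A subset $H$ of a Riemann surface is \emph{locally polar} if each point of $H$ has a neighborhood $V$ carrying a subharmonic function that equals $-\infty$ on $H\cap V$. A subset of $\bC$ is \emph{polar} if some subharmonic function on $\bC$ equals $-\infty$ on it.
\end{definition}

\noindent The following is one half of the equivalence of the two usual definitions of a polar set; see \cite[Definition 3.2.2 and Theorem 3.5.4]{Ra} or \cite[Ch.~21, Theorem 7.5]{Co}.

\begin{theorem}\label{thm:energy}
A compact set $K\subset\bD$ that is not polar carries a Borel probability measure $\mu$ with
\begin{equation}\label{eq:energy}
\iint\log\frac{2}{|a-b|}\,d\mu(a)\,d\mu(b)<\infty .
\end{equation}
\end{theorem}

\begin{lemma}\label{lem:cauchy}
Let $K\subset\bD$ be compact and not polar. There is an infinite-dimensional vector space $\cC$ of holomorphic functions on $\bC\setminus K$ with the following properties.
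\begin{enumerate}
\item[(i)] Every $f\in\cC$ is square-integrable on $\bD\setminus K$.
\item[(ii)] If $f\in\cC$ agrees on $\partial\bD$ with a function holomorphic near $\overline\bD$, then $f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\mu$ as in Theorem \ref{thm:energy}. By \eqref{eq:energy} it has no atoms. Let $\cC$ consist of the functions
\[
f_p(z)=\int_K\frac{\overline{p(w)}}{z-w}\,d\mu(w),\qquad p\text{ a polynomial}.
\]
The map $p\mapsto f_p$ is conjugate-linear. Fubini's theorem and Cauchy's formula give
\[
\frac1{2\pi i}\int_{\partial\bD}p(z)f_p(z)\,dz=\int_K|p|^2\,d\mu .
\]
For $p\ne0$ the right side is positive, since $p$ has finitely many zeros. Hence $p\mapsto f_p$ is injective, and (ii) follows from Cauchy's theorem.

For distinct $a,b\in\bD$, the substitution $z=a+(b-a)\zeta$ yields
\[
\int_{\bD}\frac{dA(z)}{|z-a|\,|z-b|}\le\int_{|\zeta|<2/|a-b|}\frac{dA(\zeta)}{|\zeta|\,|\zeta-1|}\le C+4\pi\log\frac2{|a-b|},
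\]
because the second integrand is locally integrable and at most $2|\zeta|^{-2}$ for $|\zeta|\ge2$. Thus
\[
\int_{\bD\setminus K}|f_p|^2\,dA\le\max_K|p|^2\iint\Big(C+4\pi\log\frac2{|a-b|}\Big)\,d\mu(a)\,d\mu(b)<\infty .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:remove}
Let $u\le-1$ be subharmonic on a disk $\Omega$, and let $K\subseteq\{u=-\infty\}$ be closed in $\Omega$. Then every $f\in A^2(\Omega\setminus K)$ extends holomorphically to $\Omega$.
\end{lemma}

\begin{proof}
Since $K$ has measure zero, $f\in L^2(\Omega)$. By Weyl's lemma it suffices to show that $\int f\eta_{\bar z}\,dA=0$ for every real $\eta\in C_c^\infty(\Omega)$.

Mollifying $u$ gives smooth subharmonic functions $u_j\le-1$ that decrease to $u$ near $\supp\eta$. The functions $v_j=\log(-u_j)\ge0$ satisfy $\Delta v_j\le-|\nabla v_j|^2$. Hence, in $L^2$ norms,
\[
\|\eta\nabla v_j\|^2\le-\int\eta^2\Delta v_j\,dA=2\int\eta\,\nabla\eta\cdot\nabla v_j\,dA\le2\|\eta\nabla v_j\|\,\|\nabla\eta\|,
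\]
so $\|\eta\nabla v_j\|\le2\|\nabla\eta\|$. The continuous functions $v_j$ increase to $+\infty$ on the compact set $K\cap\supp\eta$. After passing to a subsequence we may assume that $v_j>j$ there.

Fix $\theta\in C_c^\infty((-1,1))$ with $\theta(0)=1$ and put $\chi_j=\theta(v_j/j)$. Then $\eta\chi_j\in C_c^\infty(\Omega\setminus K)$, and $f$ is holomorphic on $\Omega\setminus K$, so
\[
0=\int f\,(\eta\chi_j)_{\bar z}\,dA=\int f\chi_j\,\eta_{\bar z}\,dA+\int f\eta\,(\chi_j)_{\bar z}\,dA .
\]
The last integral is $O(1/j)$ by the Cauchy--Schwarz inequality. Since $0\le v_j\le\log(-u)<\infty$ almost everywhere, $\chi_j\to1$ boundedly almost everywhere. Letting $j\to\infty$ finishes the proof.
\end{proof}

\subsection{Divisorial Bergman spaces}\label{ss:div}
Let $M$ be a compact Riemann surface and $D=\sum_x m_x\cdot x$ a divisor on it. Let $E\to M$ be a holomorphic vector bundle of rank $r\geq 1$ with a continuous Hermitian metric $h$.

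\begin{definition}
A \emph{$D$-volume form} is a positive continuous volume form $\rho$ on $M\setminus\supp D$ that is asymptotic, at each $x\in\supp D$, to a positive multiple of $|z|^{2m_x}dA$ in a coordinate $z$ centered at $x$. For $U\subseteq M$ open, $A^2(U,\rho,E,h)$ is the space of holomorphic sections $s$ of $E$ over $U$ with $\int_U h(s,s)\rho<\infty$.
\end{definition}

\noindent Take any point $x\in M$, a coordinate $z$ centered at $x$, and a holomorphic frame of $E$ near $x$. On a punctured neighborhood of $x$, a section $s$ with coefficients $s_1,\dots,s_r$ satisfies
\begin{equation}\label{eq:compare}
C^{-1}\sum_{k}|z^{m_x}s_k|^2\,dA\ \le\ h(s,s)\rho\ \le\ C\sum_{k}|z^{m_x}s_k|^2\,dA .
\end{equation}
This is all that we use about $\rho$ and $h$. For meromorphic $s$ we put $\ord_xs=\min_k\ord_xs_k$ and $\dv s=\sum_x(\ord_xs)\cdot x$.

Fix an open set $U\subseteq M$. The divisor attached to it in \cite{KKS} is
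\begin{equation}\label{eq:DU}
D_U=\sum_x n_x\cdot x,\qquad
n_x=\begin{cases}\min(m_x,0)&\text{if }x\in U,\\ m_x&\text{if }x\in\partial U,\\ 0&\text{if }x\notin\overline U.\end{cases}
\end{equation}
Let $\cF$ be the sheaf of meromorphic sections $s$ of $E$ with $\dv s+D_U\ge0$. It is the sheaf of holomorphic sections of the vector bundle $E\otimes L_{D_U}$, where $L_{D_U}$ is the line bundle of $D_U$. The finiteness theorem therefore applies to it; see \cite{CS} or \cite[\S29]{Fo}.

\begin{theorem}\label{thm:finite}
For a holomorphic vector bundle on a compact Riemann surface, the cohomology groups $H^0$ and $H^1$ of its sheaf of holomorphic sections are finite-dimensional.
\end{theorem}

\noindent Fix also a smooth positive volume form $\omega$ on $M$.

\begin{lemma}\label{lem:bounded}
Let $W\subseteq M$ be open and $s\in\cF(W)$. Then $s$ is a holomorphic section of $E$ over $W\cap U$. For each compact $Q\subseteq W$ there is a constant $C$ with $h(s,s)\rho\le C\omega$ almost everywhere on $Q\cap U$.
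\end{lemma}

\begin{proof}
The first claim holds because $n_x\le0$ on $U$. On $\overline U$ we have $n_x\le m_x$, so \eqref{eq:compare} gives the bound near each point of the compact set $Q\cap\overline U$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $M$, $D$, $\rho$ and $(E,h)$ be as above, and let $U\subseteq M$ be open and nonempty. The following conditions are equivalent.
\begin{itemize}
\item[(a)] $A^2(U,\rho,E,h)$ has finite dimension.
\item[(b)] $M\setminus U$ is locally polar.
\item[(c)] $A^2(U,\rho,E,h)=H^0(M,E\otimes L_{D_U})$.
\end{itemize}
\end{theorem}

\noindent In (c), the elements of $H^0(M,E\otimes L_{D_U})=\cF(M)$ are identified with their restrictions to $U$.

\begin{proof}
(a) $\Rightarrow$ (b). Suppose that $M\setminus U$ fails to be locally polar at one of its points $x$. Choose a coordinate disk $V=\{|z|<2\}$ centered at $x$, so small that $U\not\subseteq V$ and that $\cF$ has a frame $e_1,\dots,e_r$ over $V$. We regard $\bD$ as a subset of $V$. The compact set $K=\{|z|\le\frac12\}\setminus U$ is not polar, so Lemma \ref{lem:cauchy} provides a space $\cC$.

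The open cover $M=(M\setminus K)\cup V$ gives the exact Mayer--Vietoris sequence
\[
\cF(M\setminus K)\oplus\cF(V)\xrightarrow{\ (s,t)\mapsto s-t\ }\cF(V\setminus K)\xrightarrow{\ \delta\ }H^1(M,\cF).
\]
By Theorem \ref{thm:finite}, the subspace $\cC_0=\{f\in\cC:\delta(fe_1)=0\}$ has finite codimension in $\cC$, so it is infinite-dimensional. For $f\in\cC_0$ there are $s_f\in\cF(M\setminus K)$ and $t_f\in\cF(V)$ with
\begin{equation}\label{eq:cousin}
s_f=fe_1+t_f\qquad\text{on }V\setminus K .
\end{equation}
Choosing them first on a basis of $\cC_0$, we may assume that they depend linearly on $f$.

Apply Lemma \ref{lem:bounded} to $s_f$ with $Q=M\setminus\bD$, and to $e_1$ and $t_f$ with $Q=\overline\bD$. It shows that $s_f$ is holomorphic on $U\subseteq M\setminus K$ and that
\[
h(s_f,s_f)\rho\le C\omega\ \text{ on }U\setminus\bD,\qquad
h(s_f,s_f)\rho\le C(1+|f|^2)\,\omega\ \text{ on }U\cap\bD .
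\]
By Lemma \ref{lem:cauchy}(i), $f\mapsto s_f|_U$ is thus a linear map from $\cC_0$ to $A^2(U,\rho,E,h)$.

This map is injective. Indeed, suppose that $s_f|_U=0$. The set $M\setminus\bD$ is connected, lies in $M\setminus K$ and meets $U$. By the identity theorem $s_f$ vanishes on it, and in particular on $\partial\bD$. By \eqref{eq:cousin}, $f$ agrees on $\partial\bD$ with the $e_1$-coefficient of $-t_f$, which is holomorphic on $V$. So $f=0$ by Lemma \ref{lem:cauchy}(ii). Hence (a) fails.\vspace{2mm}

(b) $\Rightarrow$ (c). Lemma \ref{lem:bounded} with $Q=M$ gives $\cF(M)\subseteq A^2(U,\rho,E,h)$. For the converse, note that $M\setminus U$ has measure zero, so $U$ is dense and $\partial U=M\setminus U$.

Let $s\in A^2(U,\rho,E,h)$ and $x\in M$. If $\Omega$ is a small enough coordinate disk centered at $x$, then $K=(\Omega\setminus U)\cup\{x\}$ satisfies the hypothesis of Lemma \ref{lem:remove}. For $x\notin U$ this follows from (b), after subtracting a constant from the subharmonic function. For $x\in U$ we have $K=\{x\}$ and can take $u=\log|z|-1$. By \eqref{eq:compare} the coefficients of $z^{m_x}s$ belong to $A^2(\Omega\setminus K)$, so they extend holomorphically to $\Omega$.

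These local extensions are compatible because $U$ is dense. Thus $s$ extends meromorphically to $M$, with $\ord_xs\ge-m_x$ for all $x$. Since also $\ord_xs\ge0$ on $U$, we obtain $\dv s+D_U\ge0$.\vspace{2mm}

(c) $\Rightarrow$ (a). This follows from Theorem \ref{thm:finite}.
\end{proof}

\section{Preliminaries on singular curves}

\noindent Let $X$ be a reduced compact complex curve with normalization $\pi:\widetilde X\to X$. The connected components of $\widetilde X$ are compact Riemann surfaces, one for each irreducible component of $X$. The points over $y\in X$ correspond to the branches of $X$ at $y$. The sheaf $\pi_*\cO_{\widetilde X}/\cO_X$ is supported on the finite set $\Sing X$ and has finite-dimensional stalks.

A function on an open subset of $X$ is \emph{subharmonic} if it is locally the restriction of a plurisubharmonic function under an embedding into some $\bC^n$, and is not identically $-\infty$ on any irreducible component. Locally polar sets are then defined as before. The next statement is proved in \cite[\S3.2]{KKS} by means of a theorem of Forn\ae ss and Narasimhan. A linear projection is enough.

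\begin{lemma}\label{lem:polar}
A set $H\subseteq X$ is locally polar if and only if $\pi^{-1}(H)$ is locally polar.
\end{lemma}

\begin{proof}
Subharmonic functions pull back to subharmonic functions, which gives one direction. For the other, let $y\in H$ and embed a neighborhood of $y$ in $\bC^n$ with $y=0$. Choose a linear form $\ell$ that is nonconstant on every branch at $y$. On the normalization of the $j$th branch there is a coordinate $t$ with $\ell\circ\pi=t^{k_j}$, and there is a subharmonic function $u_j$ near $t=0$ that equals $-\infty$ on $\pi^{-1}(H)$. The function
\[
u(\zeta)=\sum_j\ \sum_{t^{k_j}=\zeta}u_j(t)
\]
is subharmonic for small $\zeta\ne0$ and tends to $u(0)=-\infty$ as $\zeta\to0$. So it is subharmonic near $0$. Then $u\circ\ell$ is plurisubharmonic near $y$ and equals $-\infty$ on $H$. It is not identically $-\infty$ on any branch, since $\ell$ is an open map on each branch.
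\end{proof}

\section{Bergman spaces on algebraic curves}

\begin{setting}\label{set}
We treat the two cases considered in \cite{KKS} together.
\begin{itemize}
\item[(P)] $Y=X$ is a projective curve and $(E,h)$ is a Hermitian holomorphic vector bundle on $X$, with $h$ continuous. The form $\sigma$ is a positive continuous volume form on the smooth part. At each singular point it is asymptotic to the Euclidean K\"ahler form of a local embedding.
\item[(A)] $Y\subset\bC^n$ is an affine algebraic curve with closure $X\subset\bP^n$. The form $\sigma$ is the restriction of the Euclidean K\"ahler form, and $(E,h)$ is the trivial line bundle on $X$ with its standard metric.
\end{itemize}
Define a divisor $D$ on $\widetilde X$ as follows. A branch of multiplicity $k$ at a point of $Y$ has coefficient $k-1$. A branch at a point of $X\setminus Y$ that meets the hyperplane at infinity with multiplicity $k$ has coefficient $-k-1$.
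\end{setting}

\noindent Then $\pi^*\sigma$ is a $D$-volume form. Indeed, if $(g_1(t),\dots,g_n(t))$ parametrizes a branch in Euclidean coordinates, the Euclidean form pulls back to $\sum_j|g_j'(t)|^2\,dA$. The least order of the $g_j'$ at $t=0$ is $k-1$ for a branch of the first kind and $-k-1$ for a branch of the second kind.

For $U\subseteq Y$ open, $A^2(U,\sigma,E,h)$ denotes the space of holomorphic sections of $E$ over $U$ that are square-integrable on the smooth part. Put
\[
S=(\Sing Y\cap\partial U)\cup(X\setminus Y).
\]
For $W\subseteq X$ open, let $\cS_U(W)$ consist of those $f\in\cO_X(W\setminus S)$ for which $\pi^*f$ is meromorphic on $\pi^{-1}(W)$ and satisfies $\dv\pi^*f+D\ge0$ there. The sheaf $\cS_U$ is coherent, since it equals $\cO_X$ off $S$ and $\pi_*\cO_{\widetilde X}(D)$ near $S$. In \cite{KKS} it is called $\mathcal P_X^{\partial U}$ in case (P) and $\mathcal A_X^{\partial U}$ in case (A).

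\begin{theorem}\label{thm:curves}
In Setting \ref{set}, let $U\subseteq Y$ be an open set that meets every irreducible component of $Y$. The following conditions are equivalent.
\begin{itemize}
\item[(a)] $A^2(U,\sigma,E,h)$ has finite dimension.
\item[(b)] $Y\setminus U$ is locally polar.
\item[(c)] $A^2(U,\sigma,E,h)=H^0(X,\cS_U\otimes E)$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\widetilde U=\pi^{-1}(U)$ and $\widetilde A=A^2(\widetilde U,\pi^*\sigma,\pi^*E,\pi^*h)$. Pullback identifies $A^2(U,\sigma,E,h)$ with the kernel of the natural map
\[
\widetilde A\longrightarrow\bigoplus_{y\in U\cap\Sing X}\big((\pi_*\cO_{\widetilde X}/\cO_X)\otimes E\big)_y ,
\]
so it has finite codimension in $\widetilde A$. By Theorem \ref{thm:main}, applied to each component of $\widetilde X$, condition (a) holds exactly when $\widetilde X\setminus\widetilde U$ is locally polar. This set is the union of $\pi^{-1}(Y\setminus U)$ and finitely many points. A locally polar subset of $\bC$ is polar \cite[Ch.~21, Proposition 5.5]{Co}, and it remains polar when a point $a$ is added, as one sees by adding $\log|z-a|$. So the extra points do not matter, and Lemma \ref{lem:polar} gives (a) $\Leftrightarrow$ (b).

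Assume (b), so that $U$ is dense. By Theorem \ref{thm:main}, $\widetilde A$ consists of the meromorphic sections $s$ of $\pi^*E$ on $\widetilde X$ that satisfy $\dv s+D\ge0$ and are holomorphic on $\widetilde U$. Every point of $X\setminus(S\cup U)$ is a smooth point of $Y$, and $D$ vanishes over it. Hence such an $s$ descends to a holomorphic section on $U$ if and only if it descends to one on $X\setminus S$. This proves (c).

Finally, (c) implies (a) because $H^0(X,\cS_U\otimes E)$ embeds in $H^0(\widetilde X,\pi^*E\otimes L_D)$.
\end{proof}

\begin{corollary}
In case {\normalfont(A)}, suppose that $D$ has negative degree on every component of $\widetilde X$, as it does when $Y$ is smooth. Then the Bergman space of every open set $U\subseteq Y$ is trivial or infinite-dimensional.
\end{corollary}

\begin{proof}
Discard the components of $Y$ that miss $U$. If the space is finite-dimensional, then by Theorem \ref{thm:curves} it embeds in $H^0(\widetilde X,L_D)=0$.
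\end{proof}

\begin{remark}
The hypotheses on $U$ in Theorems \ref{thm:main} and \ref{thm:curves} are not written out in the statements of \cite{KKS}, but they are needed. The empty set has trivial Bergman space although its complement is not locally polar. Likewise, let $X$ be a union of two lines in $\bP^2$ and let $U$ be the complement of one of them. For the trivial line bundle the Bergman space of $U$ consists of the constants, while $X\setminus U$ is a whole line.
\end{remark}

\end{document}
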